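\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{observation}{Observation}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}

\title{A Short Proof for the Competition Complexity of Prophet Secretary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider an online algorithm that sees $k$ independent copies of each of $n$ rewards in random order, selects one, and is compared with the expected maximum of the $n$ original rewards. Ezra and Garbuz proved that $k=\Theta(\sqrt{\ln(1/\epsilon)})$ copies are necessary and sufficient for a $(1-\epsilon)$-approximation.

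We give a short, self-contained proof of this theorem. It rests on a simpler algorithm: the last $k/8$ copies of each reward to arrive face a low threshold, and all other copies face a high one. The analysis consists of union bounds and one tail estimate for fair coin tosses, and it keeps the leading constant of the original upper bound.
\end{abstract}

\section{Introduction}

A seller who uses a simple mechanism can often make up for its suboptimality by attracting more buyers. The number of extra buyers required is called the \emph{competition complexity}. Its study goes back to Bulow and Klemperer~\cite{BK}, who showed that for i.i.d.\ regular values, one extra bidder lets the second-price auction match the optimal revenue.

For buyers who arrive one at a time, the question is how many copies of an instance an online algorithm needs in order to collect a $1-\epsilon$ fraction of what a prophet collects from one copy. The answer is $\Theta(\ln\ln(1/\epsilon))$ for i.i.d.\ values~\cite{BCDV}, and also for non-identical values when the copies of the instance arrive in consecutive blocks~\cite{BCDEFV}.

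Ezra and Garbuz~\cite{EG} settled the question in the prophet secretary model~\cite{EHLM}, where all rewards arrive in uniformly random order. Their main result, \cite[Theorem~5.1]{EG}, is that the answer becomes $\Theta(\sqrt{\ln(1/\epsilon)})$. Their algorithm lowers its threshold at a random time that depends on the arrivals of all the rewards, and most of their proof is spent controlling that time. We show that no such time is needed.

\subsection{Our Contribution}

We reprove the theorem of Ezra and Garbuz using the following rule, where $\ell\approx\sqrt{\ln(1/\epsilon)}$ and there are $k=8\ell$ copies.
\begin{quote}
Let $\tau_1$ and $\tau_2$ be the $\frac34$-quantile and the $e^{-\ell}$-quantile of the prophet's value. For each type of reward, use threshold $\tau_1$ on its first $7\ell$ arrivals and threshold $\tau_2$ on its last $\ell$ arrivals.
\end{quote}
The two thresholds, the number of copies, and the comparison of $\Pr[\ALG>x]$ with $\Pr[\opt>x]$ on three ranges of $x$ are taken from~\cite{EG}. Our contribution is the rule that assigns the thresholds, and its analysis. Table~\ref{tab:compare} compares the argument with the original one, which is the only earlier proof we know of. The lower bound of~\cite{EG} was already short. We include it for completeness, with their construction and a slightly simpler calculation.

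\begin{table}[ht]
\centering
\begin{tabular}{|p{0.19\textwidth}|p{0.41\textwidth}|p{0.29\textwidth}|}
\hline
 & Ezra and Garbuz~\cite{EG} & This paper\\
\hline
Who faces $\tau_2$ & All rewards from a random switching time on & The last $\ell$ of each type\\
\hline
Prior information & $\tau_1$, $\tau_2$, and every $\Pr[V_i\le\tau_2]$ & $\tau_1$, $\tau_2$\\
\hline
$x\ge\tau_1$ & Leave-one-out coupling, reduction to identical distributions by infinitely repeated symmetrization, weighted Hoeffding bound & A union bound\\
\hline
$\tau_2\le x<\tau_1$ & Merging of distributions, second weighted Hoeffding bound & Maximum of each copy, union bound, fair-coin tail\\
\hline
$x<\tau_2$ & Definition of the switching time & An exact product\\
\hline
\end{tabular}
\caption{Ingredients of the two proofs of the upper bound.}
\label{tab:compare}
\end{table}

\paragraph{Implications of the proof.}
Algorithms that judge each reward only by its own identity, value and arrival time need $\Omega(\ln(1/\epsilon)/\ln\ln(1/\epsilon))$ copies~\cite{EG}. Our rule shows that one counter per type is enough adaptivity to reach the optimal order. The threshold offered to one type never has to depend on the arrivals of another.

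\subsection{Our Techniques}

Whatever the arrival order, exactly $\ell$ rewards of each type face the low threshold. Together they form $\ell$ complete copies of the instance, and each copy lies entirely below $\tau_2$ with probability $e^{-\ell}$. So the algorithm ends empty-handed with probability at most $e^{-\ell^2}$, which is the source of the square root.

\paragraph{The low threshold is rarely used.}
Except with probability exponentially small in $\ell$, a value above $\tau_1$ arrives in the first half of the process. It is also exponentially unlikely that a given type gets to its last $\ell$ copies that early. When $n$ is large, some types will do so. However, this matters only if one of those copies exceeds $\tau_2$, and the probabilities $\Pr[V_i>\tau_2]$ sum to at most $\ell$. The union bound therefore does not depend on $n$.

\paragraph{High values.}
As in~\cite{EG}, to match the prophet above $\tau_1$ it is enough to inspect one copy of each type in expectation. We get this from the first two arrivals of the type: by a union bound, they are reached with probabilities at least $0.65$ and $0.35$.

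\subsection{Further Related Work}

\textbf{Competition complexity.}
Eden et al.~\cite{EFFTW} studied the measure for multi-item auctions, and Feldman, Friedler and Rubinstein~\cite{FFR} introduced its approximate version. Two earlier algorithms are close to ours. Brustle et al.~\cite{BCDEFV} use one threshold per block in the block arrival model. Our rule can be read as such an algorithm, with the $r$-th arrivals of all types forming the $r$-th block, although these blocks overlap in time. Azar and Biran~\cite{AB} study cost minimization, where the bound is logarithmic and depends on a parameter of the instance. Their random-order algorithm uses one threshold and falls back on the last copy of one designated variable. As we do, they split the sequence in two to show that the fallback is rare.

\medskip\noindent
\textbf{Prophet secretary.}
Without extra copies, Esfandiari et al.~\cite{EHLM} obtained the ratio $1-1/e$. Ehsani et al.~\cite{EHKS} matched it with one threshold, using continuous arrival times and random tie-breaking, both of which we adopt. Correa, Saona and Ziliotto~\cite{CSZ} improved the ratio through quantile thresholds and stochastic dominance. The merging and symmetrization inequalities used in~\cite{EG} come from their work, and Harb~\cite{Harb} gave simpler proofs of their key lemmas by Poissonization. Activation-based algorithms are due to Chen et al.~\cite{CHLT}. Abolhassani et al.~\cite{AEEHKL} studied random-order instances with repeated distributions, against a prophet who sees all the repetitions.

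\subsection{Organization}

Section~\ref{sec:model} sets up the model and proves a sufficient condition for two thresholds to approximate the prophet. Section~\ref{sec:general} proves the theorem. Appendix~\ref{app:other}, which the main proof does not use, recovers the bounds of~\cite{EG} for restricted classes of algorithms.

\section{Model}\label{sec:model}

\paragraph{Prophet Secretary with Copies.}
An instance consists of independent non-negative random variables $V_1,\ldots,V_n$ with known distribution functions $F_1,\ldots,F_n$. The prophet receives $\opt=\max_i V_i$. The algorithm faces rewards $V_{i,j}\sim F_i$ for $i\in[n]$ and $j\in[k]$, and we call $i$ the \emph{type} of $V_{i,j}$. When a reward arrives, the algorithm sees its identity and value, and either selects it and stops or discards it for good. We write $\ALG$ for the selected value, with $\ALG=0$ if nothing is selected. A \emph{general} algorithm may use everything it has seen, as well as private randomness.

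\paragraph{Continuous-Time Model.}
Reward $V_{i,j}$ arrives at a time $t_{i,j}$ uniform in $[0,1]$, and all values and times are independent. The times are almost surely distinct and induce a uniformly random order. Our main algorithm looks only at this order.

\paragraph{Competition Complexity.}
We use the measure of~\cite{EG}.
\begin{definition}
For $\epsilon\in(0,1/e]$, the $(1-\epsilon)$-competition complexity of a class of algorithms is the least $k\ge1$ for which every instance admits an algorithm in the class with $\E[\ALG]\ge(1-\epsilon)\E[\opt]$.
\end{definition}

\paragraph{Ties.}
We write the upper bounds for continuous distributions, so that every $q\in(0,1)$ equals $\Pr[\opt\le\tau]$ for some $\tau$. For arbitrary distributions, attach an independent uniform tag in $[0,1]$ to each value and order the pairs lexicographically. The prophet's pair is at most $(v,u)$ with probability $\prod_i(\Pr[V_i<v]+u\Pr[V_i=v])$, which moves continuously from $\Pr[\opt<v]$ to $\Pr[\opt\le v]$ as $u$ grows. Thus every quantile is attained by a pair. Our tail bounds use only comparisons, so they apply unchanged to pairs, with a real level $x$ read as $(x,1)$ and no selection read as $(0,0)$.

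\subsection{Preliminaries}\label{sec:prelim}

Let $h(x)=\sum_{i}\Pr[V_i>x]$. The union bound and the inequality $1-y\le-\ln y$ give
\begin{equation}\label{eq:h}
\Pr[\opt>x]\;\le\;h(x)\;\le\;-\ln\Pr[\opt\le x].
\end{equation}
Let $W_{i,r}$ be the $r$-th reward of type $i$ to arrive. For $j\in[k]$, call the largest of $V_{1,j},\ldots,V_{n,j}$ the $j$-th \emph{leader}. The first labeling is determined by the times alone and the second by the values alone. Conditioning on the times or on the values, respectively, gives the following.

\begin{observation}\label{obs:ind}
The values $W_{i,r}\sim F_i$ are independent of each other and of the arrival times. The $k$ leaders have values distributed as $\opt$ and uniform arrival times, and these $2k$ variables are independent.
\end{observation}

Given $\delta\in(0,\frac1{20}]$, fix thresholds $\tau_1>\tau_2$ with
\[
\Pr[\opt\le\tau_1]=\tfrac34,\qquad \Pr[\opt\le\tau_2]=\delta .
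\]
A \emph{two-threshold algorithm} assigns $\tau_1$ or $\tau_2$ to each arriving reward without looking at any values, and selects the first reward that exceeds its assigned threshold.

\begin{lemma}\label{lem:two}
Let $k\ge2$, and suppose that a two-threshold algorithm
\begin{enumerate}
\item[(a)] selects nothing with probability at most $\epsilon$, and
\item[(b)] satisfies $\Pr[\ALG\le\tau_1]\le\delta$.
\end{enumerate}
Then $\Pr[\ALG>x]\ge(1-\epsilon)\Pr[\opt>x]$ for all $x\ge0$, and hence $\E[\ALG]\ge(1-\epsilon)\E[\opt]$.
\end{lemma}

\begin{proof}
The second claim follows from the first by integrating over $x$. For the first we consider three ranges.

\paragraph{Case 1: $x\ge\tau_1$.}
Let $R_{i,r}$ be the event that nothing is selected before $W_{i,r}$ arrives. If it fails, then either $\ALG\le\tau_1$ or a value above $\tau_1$ arrives before $W_{i,r}$.

In expectation, at most $r$ rewards of any one type arrive before $W_{i,r}$. For type $i$ the number is $r-1$. For any other type the expectation is $kr/(k+1)$, because each of its rewards is equally likely to fall in each of the $k+1$ gaps formed by the arrivals of type $i$. Since values are independent of times, the expected number of values above $\tau_1$ that arrive before $W_{i,r}$ is at most $r\,h(\tau_1)$. By~\eqref{eq:h} we have $h(\tau_1)\le\ln\frac43<0.3$, so (b) gives
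\[
\Pr[R_{i,r}]\;\ge\;1-\delta-r\,h(\tau_1)\;\ge\;0.95-0.3r .
\]
The event $R_{i,r}$ depends only on the times and the other values, so it is independent of the value $W_{i,r}$. A value above $x$ is selected whenever it is reached. Keeping only the terms $r=1,2$ and using~\eqref{eq:h},
\[
\Pr[\ALG>x]=\sum_{i,r}\Pr[R_{i,r}]\Pr[V_i>x]\;\ge\;(0.65+0.35)\,h(x)\;\ge\;\Pr[\opt>x].
\]

\paragraph{Case 2: $\tau_2\le x<\tau_1$.}
By (b), $\Pr[\ALG>x]\ge1-\delta=\Pr[\opt>\tau_2]\ge\Pr[\opt>x]$.

\paragraph{Case 3: $x<\tau_2$.}
Any selected value exceeds $x$, so $\Pr[\ALG>x]\ge1-\epsilon$ by (a).
\end{proof}

\section{General Algorithms}\label{sec:general}

\begin{theorem}[Ezra and Garbuz~\cite{EG}]\label{thm:main}
General algorithms have $(1-\epsilon)$-competition complexity $\Theta\big(\sqrt{\ln(1/\epsilon)}\big)$.
\end{theorem}

The theorem is the combination of Lemma~\ref{lem:upper} in Section~\ref{sec:alg} and Lemma~\ref{lem:lower} in Section~\ref{sec:hard}.

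\subsection{General Algorithms: Algorithm}\label{sec:alg}

Let $\ell=\max\big\{3,\big\lceil\sqrt{\ln(1/\epsilon)}\,\big\rceil\big\}$, let $k=8\ell$, and let $\delta=e^{-\ell}<\frac1{20}$. Call $W_{i,r}$ \emph{late} if $r>7\ell$. The algorithm assigns $\tau_2$ to the late rewards and $\tau_1$ to all others. It can do so online by counting the arrivals of each type.

\begin{lemma}\label{lem:upper}
With $k=8\ell=O\big(\sqrt{\ln(1/\epsilon)}\big)$ copies, this algorithm satisfies $\E[\ALG]\ge(1-\epsilon)\E[\opt]$ on every instance.
\end{lemma}

\begin{proof}
We check the two conditions of Lemma~\ref{lem:two}, using Observation~\ref{obs:ind} throughout.

\paragraph{Condition (a).}
The probability that nothing is selected is
\[
\prod_{i=1}^n F_i(\tau_1)^{7\ell}F_i(\tau_2)^{\ell}=\left(\tfrac34\right)^{7\ell}e^{-\ell^2}\le\epsilon .
\]

\paragraph{Condition (b).}
Let $A$ be the event that no value above $\tau_1$ arrives by time $\frac12$. Let $B$ be the event that some late reward with value above $\tau_2$ arrives by time $\frac12$. If neither occurs, then the algorithm stops by time $\frac12$ on a reward that is not late, so $\ALG>\tau_1$.

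Each leader independently exceeds $\tau_1$ and arrives by time $\frac12$ with probability $\frac14\cdot\frac12$. Therefore
\[
\Pr[A]\le\left(\tfrac78\right)^{8\ell}.
\]
Let $Y_i\sim\mathrm{Bin}(8\ell,\frac12)$ count the rewards of type $i$ that arrive after time $\frac12$. A late reward of type $i$ can arrive by time $\frac12$ only if $Y_i\le\ell-1$, and by Markov's inequality
\[
\Pr[Y_i\le\ell-1]\le5^{\ell-1}\,\E\big[5^{-Y_i}\big]=5^{\ell-1}\left(\tfrac35\right)^{8\ell}.
\]
Each type has $\ell$ late rewards, whose values are independent of the times, and $h(\tau_2)\le\ell$ by~\eqref{eq:h}. A union bound over the late rewards, followed by $\ell^2\le4^{\ell-1}$, gives
\[
\Pr[B]\le\sum_{i=1}^n\ell\,\Pr[V_i>\tau_2]\,\Pr[Y_i\le\ell-1]
\le\ell^2\,5^{\ell-1}\left(\tfrac35\right)^{8\ell}
\le\tfrac1{20}\Big(20\left(\tfrac35\right)^{8}\Big)^{\ell}.
\]
Both $(\frac78)^8=0.343\ldots$ and $20(\frac35)^8=0.335\ldots$ are below $0.35$, and $1.05\cdot0.35=0.3675<1/e$. Hence
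\[
\Pr[\ALG\le\tau_1]\le\Pr[A]+\Pr[B]\le1.05\cdot0.35^{\ell}\le e^{-\ell}=\delta. \qedhere
\]
\end{proof}

\subsection{General Algorithms: Hardness}\label{sec:hard}

The construction and the unfavorable order below are those of~\cite{EG}, with parameters chosen in terms of $k$. As there, the bound holds even if the algorithm is told the arrival order in advance.

\begin{lemma}\label{lem:lower}
If $k$ copies suffice for a $(1-\epsilon)$-approximation on every instance, then $k+1>\sqrt{\log_4(1/\epsilon)}$. In particular, $k=\Omega\big(\sqrt{\ln(1/\epsilon)}\big)$.
\end{lemma}

\begin{proof}
Let $p=4^{-k}$ and $a=p^k$. Let $V_1=1$, and let $V_2$ equal $0$ with probability $p$ and $1+a$ otherwise. Then $\E[\opt]=1+a-pa<2$.

All rewards of type 1 precede all rewards of type 2 with probability $1/\binom{2k}{k}$. This is at least $2p$, because $\binom{2k}{k}=\binom{2k-1}{k-1}+\binom{2k-1}{k}\le2^{2k-1}$. In such an order, the algorithm must decide whether to take the value $1$ before it sees any reward of type 2. Declining yields at most $(1+a)(1-p^k)=1-a^2$ in expectation, so its expected value given the order is at most $1$. In any other order it gets at most $1+a$. Thus
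\begin{equation}\label{eq:loss}
\E[\ALG]\le1+a-2pa=\E[\opt]-pa<\left(1-\tfrac{pa}{2}\right)\E[\opt].
\end{equation}
It follows that $\epsilon>pa/2=\frac12\cdot4^{-k^2-k}>4^{-(k+1)^2}$.
\end{proof}

\appendix

\section{Restricted Classes of Algorithms}\label{app:other}

Ezra and Garbuz also treat three nested classes. A \emph{single-threshold} algorithm uses a constant threshold, and a \emph{time-based threshold} algorithm uses a fixed function of the time. An \emph{activation-based} algorithm activates each reward independently, with a probability depending only on that reward's identity, value and arrival time, and selects the first activated reward. The upper bounds for all three follow quickly from Lemma~\ref{lem:two}. The lower bounds below adapt the argument of~\cite{EG} for activation-based algorithms.

\begin{theorem}[Ezra and Garbuz~\cite{EG}]
As $\epsilon\to0$, the $(1-\epsilon)$-competition complexity is $\Theta(\ln(1/\epsilon))$ for single-threshold algorithms, and $\Theta\big(\frac{\ln(1/\epsilon)}{\ln\ln(1/\epsilon)}\big)$ for time-based threshold and activation-based algorithms.
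\end{theorem}

\begin{proof}
Each bound is obtained by relating $\epsilon$ to $k$.

\paragraph{Upper bounds.}
For $k\ge11$, the constant threshold $\tau_1$ satisfies the conditions of Lemma~\ref{lem:two} with $\delta=(3/4)^k$, provided that $(3/4)^k\le\epsilon$. So $k=O(\ln(1/\epsilon))$ suffices.

For $k\ge400$, let $\delta=k^{-1/2}$, and use $\tau_1$ until time $\delta$ and $\tau_2$ afterwards. If $\ALG\le\tau_1$, then no leader above $\tau_1$ arrives by time $\delta$. This has probability $(1-\delta/4)^k\le e^{-\sqrt k/4}\le\delta$. If nothing is selected, then every leader arrives by time $\delta$ or has value at most $\tau_2$. This has probability at most $(2\delta)^k=(4/k)^{k/2}$. So $k=O(\ln(1/\epsilon)/\ln\ln(1/\epsilon))$ suffices.

\paragraph{Lower bounds.}
Take the instance of Lemma~\ref{lem:lower} with $p\le\frac12$ to be chosen and $a=p^{2k}$. Either of the conditions $\Pr[\ALG=1]\ge2p$ and $\Pr[\ALG=0]\ge a$ implies $\E[\ALG]\le1+a-2pa$, and then $\epsilon>p^{2k+1}/2$ as in~\eqref{eq:loss}.

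For a single threshold, let $p=\frac18$, and let $\theta$ be the probability that a reward of type 1 passes the threshold after tie-breaking. If $\theta\ge\frac12$, then the first arrival alone gives $\Pr[\ALG=1]\ge\frac14=2p$. Otherwise $\Pr[\ALG=0]\ge(p/2)^k\ge a$. Hence $k=\Omega(\ln(1/\epsilon))$.

For an activation-based algorithm, let $s=\frac1{2k}$ and $p=s/8$. Suppose that some reward $V_{1,j}$ arrives by time $s$ and is activated with probability at least $s/2$. Independently, no reward of type 2 arrives by time $s$ with probability $(1-s)^k\ge\frac12$, so $\Pr[\ALG=1]\ge s/4=2p$. Otherwise, each $V_{1,j}$ independently fails to be activated with probability at least $s/2\ge p$, so $\Pr[\ALG=0]\ge p^{2k}=a$. Hence $\epsilon>(16k)^{-2k-1}/2$, which gives $k=\Omega(\ln(1/\epsilon)/\ln\ln(1/\epsilon))$.
\end{proof}

\end{document}
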